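\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\T{\mathbb{T}}
\newcommand\calr{\mathcal{R}}
\newcommand\calf{\mathcal{F}}
\newcommand\cald{\mathcal{D}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[The extension property in the symmetrized bidisc]{Royal points and the norm-preserving extension property in the symmetrized bidisc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32F45, 32A07, 32D15, 30E05}
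\keywords{symmetrized bidisc, norm-preserving extension, complex geodesic, holomorphic retract, Carath\'eodory extremal problem}

\begin{abstract}
Agler, Lykova and Young determined the algebraic subsets of the symmetrized bidisc $G$ from which all bounded holomorphic functions extend to $G$ without increase of norm. They are the singletons, $G$, the complex geodesics, and the unions of the royal variety with a flat geodesic. We give a short proof of this theorem which assumes no prior function theory of $G$. One explicit perturbation shows that, unless such a set contains the royal variety, finitely many functions solve all the Carath\'eodory problems between a given point of the set and its other points. One differentiation then shows that the set is a geodesic.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H.~Cartan, holomorphic functions on a subvariety of a domain of holomorphy extend to the whole domain. To ask that the supremum norm be preserved as well is to place a severe restriction on the subvariety.

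\begin{definition}
Let $V$ be a nonempty subset of a domain $U$. A function on $V$ is \emph{holomorphic} if near each point of $V$ it is the restriction of a holomorphic function on an open set. The set $V$ has the \emph{norm-preserving extension property} if each bounded holomorphic $f$ on $V$ is the restriction of a holomorphic $g$ on $U$ with $\sup_U|g|=\sup_V|f|$.
\end{definition}

The obvious examples are the \emph{retracts}, the ranges of holomorphic maps $\rho:U\to U$ with $\rho\circ\rho=\rho$, for which $g=f\circ\rho$ will serve. Write $\D$ for the unit disc and $\T$ for the unit circle. If $k:\D\to U$ and $C:U\to\D$ are holomorphic and $C\circ k=\id$, then $k(\D)$ is called a \emph{complex geodesic}. It is a retract, with $\rho=k\circ C$.

Agler and McCarthy \cite{AM} proved that in the bidisc the retracts are the only algebraic sets with the extension property. Agler, Lykova and Young \cite{ALY} discovered that there are others in the \emph{symmetrized bidisc}
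\[
G=\pi(\D^2),\qquad\text{where}\quad \pi(\lambda,\mu)=(\lambda+\mu,\lambda\mu).
\]
A subset of $G$ is \emph{algebraic} if it is the common zero set in $G$ of a family of polynomials. A complex geodesic of $G$ is \emph{flat} if it is the intersection of $G$ with a complex line. The \emph{royal variety} is the geodesic $\calr=\{(2z,z^2):z\in\D\}$. The following are the two principal results of \cite{ALY}.

\begin{theorem}\label{retracts}
The retracts of $G$ are the singletons, the complex geodesics and $G$ itself.
\end{theorem}

\begin{theorem}\label{main}
For a nonempty set $V\subseteq G$ the following are equivalent.
\begin{enumerate}
\item $V$ is algebraic and has the norm-preserving extension property.
\item $V$ is a retract of $G$, or $V=\calr\cup\calf$ for some flat geodesic $\calf$.
\end{enumerate}
\end{theorem}

The only proof of Theorem \ref{main} known to us is the original one, which occupies Chapters 3 to 12 of \cite{ALY}. It sorts the geodesics into five types and relies on their uniqueness. It then shows that $V$ is in general a smooth, finitely connected planar surface, by means of Weierstrass preparation and semialgebraic geometry. It ends with a degree count for Ahlfors functions on a circular region.

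The proof given here has none of these steps. Its tools are the Schwarz--Pick lemma, the argument principle, the Herglotz representation and elementary facts about plane algebraic curves. Two further classical theorems are quoted in the paragraph that proves Theorem \ref{retracts}.

Several ingredients come from earlier work.
\begin{itemize}
\item The functions $\Phi_\omega$ and the distance formula in Corollary \ref{AY} are due to Agler and Young \cite{AY04}; see also Costara \cite{Cos}. The geodesics of $G$ are described in \cite{AY06,PZ}. We reprove the little that we need.
\item The idea of improving a Carath\'eodory extremal function on $V$ and then extending it is due to P.~J.~Thomas \cite[Appendix]{AM}. It is used in \cite[Chapter 9]{ALY} and by Kosi\'nski and McCarthy \cite{KM19}. Our version, Lemma \ref{perturb}, is a form of Kolmogorov's criterion for best approximation.
\item Boundary points of $\calr$ are linked to extremal functions in \cite[Chapters 4 and 12]{ALY}, for geodesics and in the final degree count. The statements of Lemma \ref{leaf} and Proposition \ref{containsR} are also in \cite{ALY}.
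\item The proof of Proposition \ref{anomalous} is that of \cite[Chapter 10]{ALY}, in condensed form.
\end{itemize}
What appears to be new is the perturbation in Lemma \ref{royalpoint}, its combination with Proposition \ref{geodesic}, and the patching argument in Proposition \ref{containsR}. For later work on the extension problem in other domains, see \cite{KM19,KZ,KM26}.

\section{An overview}

The Carath\'eodory distance between two points of $G$ is attained by some member of a family of rational functions $\Phi_\omega$, $\omega\in\T$. Each $\Phi_\omega$ has a single singularity $r_\omega$ in the closure of $G$, and $r_\omega$ lies on the boundary of $\calr$. Necessity in Theorem \ref{main} comes from two observations.

Firstly, suppose that one $\Phi_\omega$ is extremal for all pairs $(x,y)$, where $y$ is fixed and $x$ ranges over a holomorphic disc. Differentiation with respect to $\omega$ shows that a certain holomorphic function of $x$ is real, and therefore constant. This puts the disc in a geodesic through $y$ (Section \ref{extremal}).

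Secondly, suppose that $V$ has the extension property and that $\Phi_\omega$ is extremal for two points of $V$ not on a common flat geodesic. Then $r_\omega$ belongs to the closure of $V$, since otherwise $\Phi_\omega$ could be improved on $V$ (Section \ref{royal}).

An algebraic set that does not contain $\calr$ has only finitely many points $r_\omega$ in its closure. For such a set, the second observation therefore supplies the hypothesis of the first (Section \ref{proof}). Sets that contain $\calr$ are treated in Section \ref{anom}.

\section{Extremal problems and complex geodesics in $G$}\label{extremal}

\subsection{The functions $\Phi_\omega$}
Points of $\C^2$ are written $(s,p)=\pi(\lambda,\mu)$. The closure of $G$ is $\Gamma=\pi(\overline\D\times\overline\D)$, and $b\Gamma$ denotes $\pi(\T^2)$. For $\omega\in\T$ let
\[
\Phi_\omega(s,p)=\frac{2\omega p-s}{2-\omega s},\qquad r_\omega=(2\bar\omega,\bar\omega^2).
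\]
The denominator vanishes in $\Gamma$ only at $r_\omega$. With $K(z)=(1+z)/(1-z)$ we have the identity
\[
K(-\omega\Phi_\omega)=\tfrac12\bigl(K(\omega\lambda)+K(\omega\mu)\bigr).
\]
Taking real parts, we see that $\Phi_\omega$ maps $G$ into $\D$ and that, for $\xi\in\Gamma\setminus\{r_\omega\}$,
\begin{equation}\label{peak}
|\Phi_\omega(\xi)|=1\quad\Longrightarrow\quad \xi\in b\Gamma\ \text{ or }\ \Phi_\omega(\xi)=-\bar\omega.
\end{equation}
On $\calr$ and on the flat geodesic $\calf_0=\{0\}\times\D$,
\begin{equation}\label{values}
\Phi_\omega(2z,z^2)=-z,\qquad \Phi_\omega(0,z)=\omega z.
\end{equation}

Each $m\in\aut\D$ induces an automorphism $\tilde m:\pi(\lambda,\mu)\mapsto\pi(m(\lambda),m(\mu))$ of $G$, which preserves $\calr$. If $m(\alpha)=0$, the components of $\tilde m$ are affine functions of $(s,p)$ divided by $1-\bar\alpha s+\bar\alpha^2p$. Hence $\tilde m$ preserves algebraic sets and lines, as well as geodesics and the extension property.

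We call the flat geodesics $\tilde m(\calf_0)$ \emph{leaves}. Since $\calf_0=\{\pi(z,-z):z\in\D\}$, the leaf $\tilde m(\calf_0)$ consists of the points $\pi(\lambda,\mu)$ such that $\lambda$ and $\mu$ have hyperbolic midpoint $m(0)$. So the leaves partition $G$, and each meets $\calr$ exactly once.

A \emph{datum} is a pair $\delta=(x,y)$ of distinct points of $G$. Let $d(z,\zeta)=|z-\zeta|/|1-\bar\zeta z|$, and put
\[
|\delta|=\max_{\omega\in\T}d(\Phi_\omega(x),\Phi_\omega(y)).
\]
Any $\omega$ at which the maximum is attained is a \emph{maximizer} for $\delta$. The rational function $\omega\mapsto\Phi_\omega(x)$ determines $x$, and so $0<|\delta|<1$.

\subsection{Datums with a common maximizer}

\begin{proposition}\label{geodesic}
Let $y\in G$, let $U$ be a domain in $\C$, and let $\gamma:U\to G\setminus\{y\}$ be holomorphic, possibly constant. Suppose that $\omega$ is a maximizer for $(x,y)$ for every $x\in\gamma(U)$. Then there is a rational map $k:\D\to G$ such that $\Phi_\omega\circ k=\id$ and $k(\D)$ is an algebraic set containing $y$ and $\gamma(U)$.
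\end{proposition}

\begin{proof}
Since $\Phi_\eta(\omega s,\omega^2p)=\omega\Phi_{\omega\eta}(s,p)$, we may rotate so that $\omega=1$. Introduce the functions
\[
w=\Phi_1=\frac{2p-s}{2-s},\qquad u=\frac{\partial\Phi_\eta}{\partial\eta}\Big|_{\eta=1}=\frac{4p-s^2}{(2-s)^2}.
\]
They are co-ordinates on $G$, because $1+u=4(1-\lambda)(1-\mu)/(2-s)^2\ne0$ and
\begin{equation}\label{inverse}
s=\frac{2(u-w)}{1+u},\qquad p=\frac{u+w^2}{1+u}.
\end{equation}
Let $w_0,u_0$ be their values at $y$.

\emph{Construction of $k$.} For $x\in\gamma(U)$ we have $w(x)\neq w_0$, since $|(x,y)|>0$. The derivative of $\log d(\Phi_{e^{it}}(x),\Phi_{e^{it}}(y))$ at $t=0$ is $\re(i\psi(x))$, where
\[
\psi=\frac{u-u_0}{w-w_0}+\frac{\bar w_0u-\bar u_0w}{1-\bar w_0w}.
\]
This derivative is zero because $1$ is a maximizer. So the holomorphic function $\psi\circ\gamma$ is real-valued, and hence equal to a real constant $\kappa$. Solving $\psi=\kappa$ for $u$ gives $u=Q(w)$ on $\gamma(U)$, where
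\[
Q(z)=\frac{u_0(1-\bar w_0z)+\bar u_0z(z-w_0)+\kappa(z-w_0)(1-\bar w_0z)}{1-|w_0|^2}.
\]
Note that $Q(w_0)=u_0$, and that $Q(z)/z$ is real on $\T$. Guided by \eqref{inverse}, define
\[
k=(S/\Delta,\,P/\Delta),\qquad S=2(Q-z),\quad P=Q+z^2,\quad \Delta=1+Q.
\]
Every point of $G$ at which $u=Q(w)$ is then equal to $k(w)$. This applies to $y$ and to the points of $\gamma(U)$. Conversely, substitution gives $w\circ k=\id$ and $u\circ k=Q$. Once we know that $k$ maps $\D$ into $G$, it will follow that $k(\D)$ is the algebraic set $\{u=Q(w)\}$.

\emph{$k$ maps $\D$ into $G$.} Fix $x\in\gamma(U)$ and put $z_1=w(x)$, $z_2=w_0$. For $\eta\in\T$ we have $\Phi_\eta\circ k=A/B$, where
\[
A=\eta P-\tfrac12S=z(1+\eta z)-(1-\eta)Q,\qquad B=\Delta-\tfrac12\eta S=1+\eta z+(1-\eta)Q.
\]
These polynomials have degree at most $2$, and $A=\eta z^2\bar B$ on $\T$. Expansion in terms of the coefficients of $B$ gives the Schur--Cohn identity
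\[
B(z)\overline{B(\zeta)}-A(z)\overline{A(\zeta)}=(1-z\bar\zeta)\begin{pmatrix}1&z\end{pmatrix}M\begin{pmatrix}1\\ \bar\zeta\end{pmatrix}
\]
for a constant Hermitian $2\times2$ matrix $M$. At $z_1$ and $z_2$ the polynomial $B$ is nonzero, and $A/B$ takes the values $a_1=\Phi_\eta(x)$ and $a_2=\Phi_\eta(y)$. Since $1$ is a maximizer, $d(a_1,a_2)\le d(z_1,z_2)$. Equivalently, the Pick matrix $[(1-a_i\bar a_j)/(1-z_i\bar z_j)]$ is positive semidefinite. As $z_1\ne z_2$, the identity shows that this matrix is congruent to $M$. Hence $M\ge0$, and $|A|\le|B|$ on $\D$.

Now $A+B=(1+z)(1+\eta z)$ has no zero in $\D$, so neither has $B$. Since $|a_1|<1$, the maximum principle gives $|A|<|B|$ on $\D$. Thus
\[
\Delta(z)-\eta S(z)+\eta^2P(z)=B(z)+\eta A(z)\ne0\qquad\text{for all } z\in\D,\ \eta\in\T.
\]
Regard the left side as a polynomial in $\eta$. By the argument principle, the number of its zeros in $\D$ does not depend on $z$. When $\Delta(z)\ne0$ and $k(z)=\pi(\lambda,\mu)$, the polynomial is $\Delta(z)(1-\eta\lambda)(1-\eta\mu)$. Taking $z=z_2$ shows that the number is $0$. Therefore $\Delta(z)\neq0$ and $k(z)\in G$ for every $z\in\D$.
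\end{proof}

The first consequence is that $|\delta|$ is the Carath\'eodory distance, on the pseudohyperbolic scale.

\begin{corollary}\label{AY}
If $\delta=(x,y)$ is a datum and $f:G\to\D$ is holomorphic, then $d(f(x),f(y))\le|\delta|$.
\end{corollary}

\begin{proof}
Take $\gamma\equiv x$ and any maximizer $\omega$ in Proposition \ref{geodesic}. Apply the Schwarz--Pick lemma to $f\circ k$ at the points $\Phi_\omega(x)$ and $\Phi_\omega(y)$.
\end{proof}

\begin{corollary}\label{algebraic}
Every complex geodesic $\cald$ of $G$ is algebraic. An algebraic set that contains infinitely many points of $\cald$ contains $\cald$.
\end{corollary}

\begin{proof}
Let $\cald=h(\D)$, where $C\circ h=\id$. By Corollary \ref{AY} applied to $C$, some $\Phi_\omega\circ h$ does not decrease the distance between $0$ and $\frac12$. It is therefore an automorphism of $\D$. By the Schwarz--Pick lemma, $\omega$ is a maximizer for $(h(\zeta),h(0))$ for all $\zeta\ne0$.

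Proposition \ref{geodesic} now gives $\cald\subseteq k(\D)$. Equality holds because $\Phi_\omega$ is injective on $k(\D)$ and maps $\cald$ onto $\D$. Finally, for any polynomial $q$, the rational function $q\circ k$ either vanishes identically or has finitely many zeros.
\end{proof}

\section{The retracts of $G$}

The argument here is a standard one. It uses two classical theorems.
\begin{itemize}
\item A retract of a domain is a closed connected complex submanifold \cite{Car}.
\item A simply connected Riemann surface that carries a nonconstant bounded holomorphic function is biholomorphic to $\D$ (the uniformization theorem).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{retracts}]
The sets listed are retracts. Conversely, let $V$ be the range of a retraction $\rho$. If $\dim V$ is $0$ or $2$, then $V$ is a singleton or $G$. Suppose that $\dim V=1$. The maps $(s,p)\mapsto(ts,t^2p)$, $0\le t\le1$, contract $G$ to a point, so its retract $V$ is simply connected. Since $V$ is bounded, there is a biholomorphic map $h:\D\to V$. Then $h^{-1}\circ\rho$ is a left inverse of $h$, and $V$ is a complex geodesic.
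\end{proof}

\section{Royal points and sets $V$ with the extension property}\label{royal}

Throughout this section $V\subseteq G$ has the norm-preserving extension property, and $\overline V$ is its closure in $\C^2$. A holomorphic map $f:V\to\D$ extends to a map of $G$ into $\overline\D$, and so, by the maximum principle, into $\D$. Corollary \ref{AY} therefore gives
\begin{equation}\label{car}
d(f(x),f(y))\le|\delta|\qquad\text{for every datum }\delta=(x,y)\text{ in }V.
\end{equation}

\begin{lemma}\label{perturb}
Let $\delta=(x,y)$ be a datum in $V$. Let $f,g$ be holomorphic near $\overline V$, with
\[
f(V)\subseteq\D,\qquad d(f(x),f(y))=|\delta|,\qquad g(x)=g(y)=0.
\]
Suppose that $\re(\bar fg)\ge0$ on $E=\{\xi\in\overline V:|f(\xi)|=1\}$. Then $f$ takes infinitely many values on the subset $E_0$ of $E$ where $\re(\bar fg)=0$.
\end{lemma}

\begin{proof}
Suppose that $f(E_0)$ is finite. Choose a polynomial $h$ that vanishes at $f(x)$ and $f(y)$ and satisfies $h(\tau)=\tau$ for $\tau\in f(E_0)$. Then $\bar f\,h(f)=1$ on $E_0$. So $\re(\bar fg)$ has a positive lower bound on the compact subset of $E$ where $\re(\bar f\,h(f))\le0$. Hence, for small $\varepsilon>0$, the function $g_1=g+\varepsilon h(f)$ satisfies $\re(\bar fg_1)>0$ on all of $E$.

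By compactness there is $c>0$ such that $\re(\bar fg_1)\ge c$ at the points of $\overline V$ where $|f|\ge1-c$. Let $N=\max_{\overline V}|g_1|$ and $t>0$. At those points $|f-tg_1|^2\le1-2tc+t^2N^2$, and at the other points $|f-tg_1|\le1-c+tN$. For small $t$ there is thus an $a<1$ such that $F=(f-tg_1)/a$ maps $V$ into $\D$. But
\[
d(F(x),F(y))=d(f(x)/a,f(y)/a)>|\delta|,
\]
contrary to \eqref{car}.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{royalpoint}
Let $y\in V\cap\calf_0$ and $x\in V\setminus\calf_0$. If $\omega$ is a maximizer for $(x,y)$, then $r_\omega\in\overline V$.
\end{lemma}

\begin{proof}
Write $y=(0,p_0)$, and choose $c\in\C$ so that $L=p-p_0-cs$ vanishes at $x$. Put $L^*=1-\bar p_0p-\bar cs$. Since
\[
L^*+\bar p_0L=1-|p_0|^2-(\bar c+c\bar p_0)s,
\]
$L$ and $L^*$ have at most one common zero.

Suppose that $r_\omega\notin\overline V$. Then
\[
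f=\Phi_\omega\qquad\text{and}\qquad g=\omega(1+\omega f)\,\frac{LL^*}{(2-\omega s)^2}
\]
are holomorphic near $\overline V$, and $g(x)=g(y)=0$. Consider a point of $\overline V$ at which $|f|=1$. If $f=-\bar\omega$ there, then $g=0$. Otherwise, by \eqref{peak}, the point lies in $b\Gamma$, where $|p|=1$ and $s=\bar sp$. In that case
\[
L^*=p\bar L,\qquad f=\omega p\,\frac{\overline{2-\omega s}}{2-\omega s},\qquad\text{and so}\qquad
\bar fg=(1+\omega f)\,\frac{|L|^2}{|2-\omega s|^2}.
\]
The last expression has positive real part unless $L=L^*=0$. Thus Lemma \ref{perturb} applies, and yet $f$ takes at most two values on $E_0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{flat}
Every flat geodesic is a leaf.
\end{corollary}

\begin{proof}
After an automorphism, a flat geodesic $\calf$ contains a point $y\in\calf_0$. Suppose that it also contains a point $x\notin\calf_0$, and let $\omega$ be a maximizer for $(x,y)$. Being a retract, $\calf$ has the extension property, so by Lemma \ref{royalpoint} its line passes through $r_\omega$. The numerator and denominator of $\Phi_\omega$ are affine and vanish at $r_\omega$. Hence $\Phi_\omega$ is constant on $\calf$, contrary to $|(x,y)|>0$. So the line is $s=0$, and $\calf=\calf_0$.
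\end{proof}

\begin{lemma}\label{leaf}
If $V$ is algebraic and contains two points of a leaf, then it contains the leaf.
\end{lemma}

\begin{proof}
We may assume that the leaf is $\calf_0$. The polynomial $f=p-\frac14s^2=-\frac14(\lambda-\mu)^2$ maps $G$ into $\D$, and has modulus $1$ in $\Gamma$ only on $\{0\}\times\T$. Since $f(0,z)=z$, equation \eqref{values} shows that $f$ attains $|\delta|$ for every datum $\delta$ in $\calf_0$. By Lemma \ref{perturb} with $g=0$, the set $\overline V$ contains infinitely many points of the line $s=0$. Every polynomial that vanishes on $V$ therefore vanishes on this line.
\end{proof}

\section{Sets that contain the royal variety}\label{anom}

\begin{proposition}\label{anomalous}
For every flat geodesic $\calf$, the set $\calr\cup\calf$ has the norm-preserving extension property.
\end{proposition}

\begin{proof}
By Corollary \ref{flat} we may take $\calf=\calf_0$. Let $f$ be holomorphic on $\calr\cup\calf_0$, with $\sup|f|=1$. If the supremum is attained, then $f$ is constant, by the maximum principle on the two intersecting discs. Otherwise $f$ maps into $\D$, and it suffices to extend it to a holomorphic map $G\to\D$. Composing with an automorphism of $\D$, we may assume that $f(0,0)=0$.

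Herglotz's theorem provides probability measures $\nu_1,\nu_2$ on $\T$ such that
\[
K(f(2z,z^2))=\int K(-\tau z)\,d\nu_1(\tau),\qquad K(f(0,z))=\int K(\sigma z)\,d\nu_2(\sigma).
\]
The function
\[
H=\iint K(\tau\Phi_{\sigma\bar\tau})\,d\nu_1(\tau)\,d\nu_2(\sigma)
\]
is holomorphic on $G$ and has positive real part. By \eqref{values} it equals $K\circ f$ on both $\calr$ and $\calf_0$. So $K^{-1}\circ H$ is the required extension.
\end{proof}

\begin{proposition}\label{containsR}
Let $V\ne G$ be an algebraic set that has the norm-preserving extension property and contains $\calr$. Then $V$ is $\calr$ or the union of $\calr$ and one leaf.
\end{proposition}

\begin{proof}
Every leaf meets $\calr$, so by Lemma \ref{leaf} the leaf through any point of $V\setminus\calr$ lies in $V$. A nonzero polynomial vanishes on only finitely many lines. Hence $V$ is the union of $\calr$ and finitely many leaves. Suppose that there are at least two. After an automorphism they are $\calf_0,\calf_1,\dots,\calf_n$, with $n\ge1$.

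Choose $y=(s,p)\in\calf_1\setminus\calr$, so that $s\ne0$ and $s^2\ne4p$. Then $\eta\mapsto\Phi_\eta(y)$ is a M\"obius transformation with pole $2/s$. It maps $\T$ bijectively onto a circle whose centre is the image of $\bar s/2$, namely $2(\bar sp-s)/(4-|s|^2)$. The centre is not $0$, so $|\Phi_\eta(y)|$ attains its maximum over $\T$ at just one point $\omega$. Put
\[
b=\Phi_\omega(y),\qquad x=(0,\bar\omega b)\in\calf_0.
\]
For every $\eta\in\T$, both $\Phi_\eta(x)$ and $\Phi_\eta(y)$ lie in the disc $|z|\le|b|$. The diameter $d(-b,b)$ of this disc is attained only at antipodal boundary points. But $\Phi_\eta(y)$ is on the boundary only for $\eta=\omega$, and $\Phi_\omega(x)=\Phi_\omega(y)$. Hence $|(x,y)|<d(-b,b)$.

On the other hand, define $f:V\to\D$ by
\[
f=\Phi_{-\omega}\ \text{ on }\ \calr\cup\calf_0,\qquad f=\Phi_\omega\ \text{ on }\ \calr\cup\calf_1\cup\dots\cup\calf_n.
\]
The two formulae agree on $\calr$, by \eqref{values}. The leaves are disjoint and closed in $G$, so near each point of $V$ one formula suffices, and $f$ is holomorphic. Since $f(x)=-b$ and $f(y)=b$, this contradicts \eqref{car}.
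\end{proof}

\section{Proof of the main theorem}\label{proof}

(2)$\Rightarrow$(1). Retracts have the extension property, and they are algebraic by Theorem \ref{retracts} and Corollary \ref{algebraic}. The sets $\calr\cup\calf$ are algebraic, and they have the extension property by Proposition \ref{anomalous}.

(1)$\Rightarrow$(2). By Proposition \ref{containsR}, we may assume that $V$ is not a singleton and does not contain $\calr$. We shall show that $V$ is a complex geodesic.

On a finite set all functions are holomorphic, so \eqref{car} forces $V$ to be infinite. A proper algebraic subset of $\C^2$ is a finite union of points and curves. Hence there is an injective holomorphic map $\gamma:\D\to V$. We claim that
\begin{quote}
\emph{for each $y\in V$, some complex geodesic $\cald_y$ contains both $y$ and $\gamma(\D)$.}
\end{quote}

The hypotheses and the claim are invariant under the automorphisms $\tilde m$, so assume that $y\in\calf_0$. The set
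\[
\Omega=\{1\}\cup\{\omega\in\T:r_\omega\in\overline V\}
\]
is finite, for otherwise every polynomial that vanishes on $V$ would vanish at infinitely many points $(2z,z^2)$, and hence on $\calr$. For each $x\in V\setminus\{y\}$, the set $\Omega$ contains a maximizer for $(x,y)$. This is Lemma \ref{royalpoint} if $x\notin\calf_0$, while if $x\in\calf_0$ then every $\omega$ is a maximizer, by \eqref{values}.

Thus $\D\setminus\gamma^{-1}(y)$ is covered by the finitely many relatively closed sets
\[
\{\zeta:\ \omega\text{ is a maximizer for }(\gamma(\zeta),y)\},\qquad\omega\in\Omega.
\]
One of them contains an open disc $U$. Proposition \ref{geodesic} gives an algebraic geodesic $\cald_y$ that contains $y$ and $\gamma(U)$. By the identity theorem it contains $\gamma(\D)$, and the claim is proved.

The algebraic set $V$ and all the geodesics $\cald_y$ contain the infinite set $\gamma(\D)$. By Corollary \ref{algebraic}, these geodesics lie in $V$ and coincide with one another. Since $y\in\cald_y$ for every $y\in V$, their common value is $V$. So $V$ is a complex geodesic, and hence a retract. \qed

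\begin{remark}
In the proof of (1)$\Rightarrow$(2), the extension property was used only through the two-point inequality \eqref{car}. Varieties that satisfy this inequality are the \emph{Carath\'eodory sets} of Kosi\'nski and Zwonek \cite{KZ}. The sets listed in Theorem \ref{main} are therefore also exactly the algebraic Carath\'eodory sets in $G$.
\end{remark}

\end{document}
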